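\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\1{\mathbf{1}}
\newcommand\ii{\mathbf{i}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\G{\mathcal{G}}
\newcommand\K{\mathcal{K}}
\newcommand\M{\mathcal{M}}
\newcommand\NN{\mathcal{N}}
\newcommand\U{\mathcal{U}}
\newcommand\Z{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
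\newtheorem{cor}[theorem]{Corollary}

\title{Asymptotic freeness of the commutants of polynomials\\ of Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the matrices which almost commute with self-adjoint polynomials in independent Wigner matrices, and their products, are asymptotically free from deterministic matrices. The convergence is uniform over all these matrices and over any deterministic family of metric entropy $o(N^2)$. The entries need no density and no symmetry. This establishes the universality of a phenomenon known for Haar unitaries. It follows that the free approximation of products of functions of such polynomials, interlaced with deterministic matrices, requires no smoothness at all. It also follows that the Heisenberg evolution generated by a polynomial produces asymptotic freeness at every time, however large, at which its normalized trace is small. The proof rests on the fact that a message of small entropy cannot reveal which entry of a Wigner matrix was resampled.
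\end{abstract}

\section{Introduction and main results}

Let $Y=(Y_1,\dots,Y_d)$ be independent Wigner matrices of size $N$, and write $\tr$ for the normalized trace. By the theorems of Voiculescu \cite{Voi} and Dykema \cite{Dyk}, see also \cite[Theorem 5.4.5]{AGZ}, $Y$ is asymptotically free from bounded deterministic matrices $A_1,\dots,A_k$. Free probability therefore computes
\begin{equation}\label{eq:chain}
\tr\big(f_1(P_1(Y))A_1\cdots f_k(P_k(Y))A_k\big)
\end{equation}
for self-adjoint polynomials $P_i$ and fixed continuous functions $f_i$. How rough may the $f_i$ be? For $f(\lambda)=e^{\ii t\lambda}$, this asks for how long free probability describes the quantum evolution generated by $P(Y)$.

For a single Wigner matrix the question was studied by Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES1,CES2}, whose bounds require a number of derivatives that grows with $k$. Parraud and Schnelli \cite{PS} treated arbitrary polynomials and obtained an error $N^{-1+\varepsilon}$ for functions with four derivatives. They deduced that observables evolved to different times become asymptotically free, provided the time differences diverge and stay below $N^{1/4}$, or $N^{1/2}$ for Gaussian entries. Local laws for polynomials \cite{EKN,GHW} reach finer scales for one or two resolvents. All these methods need the $f_i$ to be regular on a scale larger than the eigenvalue spacing. We show that regularity plays no role in the freeness itself: it is enough that $f_i(P_i(Y))$ commutes with $P_i(Y)$, even approximately.

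We need a few notions to state the result. A Wigner matrix is a real symmetric or complex Hermitian matrix whose entries are centered and independent up to symmetry, with variance $1/N$ off the diagonal, and such that each moment of $\sqrt N Y_{pq}$ is bounded uniformly in $N,p,q$. An event holds \emph{with high probability} if for every $D$ its probability is at least $1-N^{-D}$ for $N$ large. We set $\norm{A}_2=\tr(A^*A)^{1/2}$, and a contraction is a matrix of operator norm at most one. A sequence $\K_N$ of deterministic sets of contractions is \emph{thin} if, for every $\varepsilon>0$, the set $\K_N$ can be covered by $e^{o(N^2)}$ balls of radius $\varepsilon$ for $\norm{\cdot}_2$. Examples are sets of bounded cardinality, the set of all permutation matrices, and the unit ball of any subspace of dimension $o(N^2)$, such as the diagonal matrices. Finally,
\[
\Phi(B_1,A_1,\dots,B_k,A_k)=\sum_{\pi\in \mathrm{NC}[k]}\kappa_\pi[B_1,\dots,B_k]\,\tr_{K(\pi)}[A_1,\dots,A_k]
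\]
denotes the value that $\tr(B_1A_1\cdots B_kA_k)$ would take if the $B_i$ were free from the $A_i$. Here $\kappa_\pi$ are the free cumulants and $K(\pi)$ is the Kreweras complement \cite[Theorem 14.4]{NS}. It is a universal polynomial in the traces of words in the $B_i$ alone and of words in the $A_i$ alone.

\begin{theorem}\label{thm:main}
Consider
\begin{itemize}
\item independent Wigner matrices $Y=(Y_1,\dots,Y_d)$,
\item non-constant self-adjoint non-commutative polynomials $P_1,\dots,P_r$, not necessarily distinct,
\item a thin sequence $\K_N$.
\end{itemize}
Let $\B_N(\delta)$ be the random set of all products $C_1\cdots C_r$ of contractions such that $\norm{[P_j(Y),C_j]}_2<\delta$ for every $j$. Then for every $k\geq1$ and $\varepsilon>0$ there is $\delta>0$ such that, with high probability,
\begin{equation}\label{eq:main}
\sup_{B_1,\dots,B_k\in\B_N(\delta)}\ \sup_{A_1,\dots,A_k\in\K_N}\big|\tr(B_1A_1\cdots B_kA_k)-\Phi(B_1,A_1,\dots,B_k,A_k)\big|\le\varepsilon .
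\end{equation}
\end{theorem}

Let us comment on this statement.
\begin{itemize}
\item Taking $B_i=f_i(P_i(Y))$, we obtain the free formula for \eqref{eq:chain} simultaneously for \emph{all} functions with $|f_i|\le1$. They may vary arbitrarily from one eigenvalue to the next, and may be chosen after looking at $Y$. The formula involves the actual traces of words in the $B_i$, which need not be close to deterministic numbers for such functions.
\item Bernoulli entries are allowed, the entries need not have the same law, and real and complex matrices may be mixed. There is no irreducibility or stability assumption on the polynomials.
\item One cannot replace $o(N^2)$ by a small multiple of $N^2$. The contractions supported in a corner of size $\theta N$ include a multiple of the corner of $Y_1$, which is not asymptotically free from $Y_1$.
\item The theorem gives no rate of convergence and concerns normalized traces only. For smooth functions the estimates of \cite{PS} are much more precise, and they also allow deterministic matrices inside the $P_i$.
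\end{itemize}

Two consequences show what the uniformity means. The first says that the eigenbasis is in free position with respect to the canonical basis, whichever vectors are selected from each.

\begin{cor}\label{cor:sub}
Let $P$ be non-constant and self-adjoint, and let $k\ge1$, $\varepsilon>0$. With high probability the following holds for every unitary $U$ whose columns are eigenvectors of $P(Y)$ and for all $I,J\subset\{1,\dots,N\}$. The submatrix $U_{I,J}$ satisfies
\[
\Big|\frac1N\Tr\big((U_{I,J}U_{I,J}^*)^k\big)-\tau\big((e_1e_2)^k\big)\Big|\le\varepsilon ,
\]
where $e_1,e_2$ are free projections of traces $|I|/N$ and $|J|/N$.
\end{cor}

Thus the squared singular values of every macroscopic submatrix follow Wachter's law \cite{Wac}, as they do for a Haar unitary.

\begin{cor}\label{cor:ind}
Let $H_1,\dots,H_r$ be non-constant self-adjoint polynomials in disjoint subfamilies of $Y$. Let $\delta_N\to0$, and let $B_1,\dots,B_r$ be random contractions with $\norm{[H_j,B_j]}_2\le\delta_N$. Then almost surely $B_1,\dots,B_r$ are asymptotically free.
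\end{cor}

The closest earlier result is due to Jekel and Kunnawalkam Elayavalli \cite[Theorem A]{JKE}, who proved Corollary \ref{cor:ind} for independent Haar unitaries. It followed the analogous theorem of Houdayer and Ioana \cite{HI} for ultrapowers of free products. The proof in \cite{JKE} diagonalizes the unitaries and plays the concentration of the Haar measure against the small dimension of a space of band matrices. It thus rests on unitary invariance. No substitute for this concentration is known for the eigenbasis of a Wigner matrix, which for discrete entries takes only finitely many values. To our knowledge Theorem \ref{thm:main} is new even for $r=d=1$ and $P_1(Y)=Y_1$.

Our proof uses neither resolvents nor a comparison with Gaussian matrices. Let $H=P(Y)$, and let $w$ be an alternating word in deterministic matrices and in matrices from the commutants. We have to show that $w$ has no component in the commutant of $H$. There are three ingredients.
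\begin{itemize}
\item A matrix commuting with $H$ can be recovered, up to a bounded noise, from $H$ and a message of entropy $N^2/T$, by averaging along the Heisenberg flow for a time $T$. The recovery survives the resampling of a proportion $1/(KT)$ of the entries, for $K$ large.
\item After this partial resampling, resample one more entry. The resulting matrices and the message contain only an amount $O(K)$ of information about the position of this entry.
\item The forward and backward time averages of $w$ almost agree on most time scales. Resampling one entry changes the corresponding entry of their difference in proportion to the component of $w$ in the commutant. If this component were not zero, the position could be detected.
\end{itemize}
The idea of differentiating a relation satisfied by non-commutative variables comes from work on free Fisher information, notably by Dabrowski \cite{Dab} and by Mai, Speicher and Weber \cite{MSW}. Backhausz and Szegedy \cite{BS} used entropy, in a different way, to control all almost eigenvectors of a random regular graph.

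We now return to the quantum evolution. For $\mathbf t\in\R^r$ we set $U(\mathbf t)=e^{\ii t_1P_1(Y)}\cdots e^{\ii t_rP_r(Y)}$ and $A(\mathbf t)=U(\mathbf t)AU(\mathbf t)^*$. The case $r>1$ describes a system driven by several Hamiltonians in succession. When $r=1$ we write $P=P_1$ and $\varphi_N(t)=\tr e^{\ii tP(Y)}$.

\begin{theorem}\label{thm:time}
In the setting of Theorem \ref{thm:main}, let $k\ge2$ and $\varepsilon>0$.
\begin{enumerate}
\item[(i)] With high probability, for all $\mathbf t_1,\dots,\mathbf t_k\in\R^r$ and all traceless $A_1,\dots,A_k\in\K_N$,
\begin{gather*}
\big|\tr\big(A_1(\mathbf t_1)\cdots A_k(\mathbf t_k)\big)\big|\le\varepsilon+k2^k\max_{i<k}\big|\tr\big(U(\mathbf t_i)^*U(\mathbf t_{i+1})\big)\big|,\\
\Big|\tr\big(A_1(\mathbf t_1)A_2(\mathbf t_2)\big)-\big|\tr\big(U(\mathbf t_1)^*U(\mathbf t_2)\big)\big|^2\tr(A_1A_2)\Big|\le\varepsilon .
\end{gather*}
\item[(ii)] Let $r=1$. There is $L$ such that, with high probability, $\int_J|\varphi_N(t)|^2dt\le\varepsilon|J|$ for every interval $J\subset\R$ of length $|J|\ge L$.
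\item[(iii)] Let $r=1$, and assume that $P$ is not of the form $F(Q)$ with $F$ a one-variable polynomial of degree at least two. Assume also that either all the $Y_s$ and the coefficients of $P$ are real, or $\E[(Y_s)_{pq}^2]=0$ for all $s$ and $p\neq q$. Then $\varphi_N(t_N)\to0$ in probability whenever $t_N\to\infty$ and $t_N=O(N)$.
\end{enumerate}
\end{theorem}

Suppose that each of the bounded deterministic matrices $A_1,\dots,A_k$ converges in distribution. Applying (i) to centered polynomials in the $A_i$ shows that $A_1(t_1),\dots,A_k(t_k)$ converge to a free family as soon as $\varphi_N(t_i-t_j)\to0$ for $i\neq j$. There is no upper bound on the times and no non-resonance condition on the eigenvalues. By the second estimate in (i), the condition on $\varphi_N$ is also necessary if one wants the conclusion for all observables. By (ii) it holds for most times in any long window, wherever the window lies. By (iii), which relies on the bulk universality theorem of Guionnet, Huang and Wang \cite{GHW}, it holds at all deterministic times up to the Heisenberg time $N$.

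This should be compared with the range $N^{1/4}$ in \cite[Theorem 1.2]{PS}, and with the analysis of the four-point function of a single Wigner matrix in \cite{CEH}, where the authors note that their method does not reach infinite times. Exceptional times do exist. If the entries take finitely many values, Dirichlet's approximation theorem gives arbitrarily large deterministic $t$ for which $e^{\ii tP(Y)}$ is close to the identity for every realization. Whether a given time $t\gg N$ is exceptional is a question about the eigenvalues alone, which we do not address.

The paper is organized as follows. Section \ref{sec:frame} sets up an ultraproduct in which approximate statements become exact, and collects three lemmas on polynomials in semicircular variables. Section \ref{sec:res} contains the resampling argument. The results above are deduced in Section \ref{sec:proofs}.

\section{Framework and standard properties}\label{sec:frame}

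\subsection{Definitions from Random Matrix Theory}

Our induction adds partially resampled copies of $Y$ to the family. We therefore work with matrices that are only uncorrelated.

\begin{defi}
A \emph{Wigner system} is a tuple $Y=(Y_1,\dots,Y_m)$ of Hermitian random matrices such that the vectors $\omega_{pq}=\sqrt N((Y_s)_{pq})_{s\le m}\in\C^m$, $p\le q$, are independent and centered, each of their moments is bounded uniformly in $N,p,q$, and $\E[\omega_{pq}\omega_{pq}^*]=I_m$ for $p<q$.
\end{defi}

Let $\Omega_N$ be the set of tuples with $\max_s\norm{Y_s}\le C_0$ and $\sum_{p\le q}|\omega_{pq}|^4\le C_0N^2$. If $C_0$ is large, then $Y\in\Omega_N$ with high probability. For the norm this is the usual bound for Wigner matrices, which follows for instance from \cite{BvH} after truncation. For the sum it follows from Markov's inequality with high moments. In particular all moments of $\norm{Y_s}$ are bounded in $N$.

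\begin{lemma}\label{lem:blow}
For every $\delta>0$ there is $c>0$ such that the following holds for $N$ large. If $\P(Y\in\mathcal S)\ge1/2$, then the probability that $Y$ lies in $\Omega_N$ but at $\norm{\cdot}_2$-distance more than $\delta$ from $\mathcal S\cap\Omega_N$ is at most $3e^{-cN^2}$.
\end{lemma}

\begin{proof}
We have $\P(Y\in\mathcal S\cap\Omega_N)\geq1/3$. By concentration for the Hamming distance \cite[Proposition 2.1.1]{Tal}, outside an event of probability $3e^{-\theta^2N^2}$, $Y$ differs from a point of $\mathcal S\cap\Omega_N$ in at most $\theta N^2$ of the vectors $\omega_{pq}$. By the Cauchy--Schwarz inequality, two such points of $\Omega_N$ are at distance $O(\theta^{1/4})$.
\end{proof}

Let $x=(x_1,\dots,x_m)$ be a free semicircular system, free from $\mathbb M_N(\C)$, and let $\tau_N$ be the trace on the free product.

\begin{lemma}\label{lem:free}
For every monomial $M$ and $\varepsilon>0$ there is $c>0$ such that, for $N$ large and every deterministic tuple $A$ of contractions,
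\[
\P\big(Y\in\Omega_N,\ |\tr M(Y,A)-\tau_N(M(x,A))|>\varepsilon\big)\le3e^{-cN^2}.
\]
\end{lemma}

\begin{proof}
Resampling one vector $\omega_{pq}$ changes $\tr M(Y,A)$ by $O(N^{-3/2})$ in $L^2$. The Efron--Stein inequality thus bounds its variance by $O(1/N)$. Expanding $M(Y,A)_{qp}$ to first order in $\omega_{pq}$ gives
\[
\E\tr\big(Y_sM(Y,A)\big)=\sum_{M=M'X_sM''}\E\big[\tr M'(Y,A)\,\tr M''(Y,A)\big]+O(N^{-1/2}).
\]
Indeed, the diagonal entries of $Y_s$ and the Taylor remainders contribute $O(N^{-1/2})$. The covariances $\E[\omega_{pq}\omega_{pq}^T]$ contribute terms bounded by $CN^{-2}\sum_{p,q}\E|M'_{qp}M''_{qp}|=O(1/N)$. These are the Schwinger--Dyson equations satisfied by $x$, and they determine the mixed moments by induction on the degree. Hence $\tr M(Y,A)-\tau_N(M(x,A))\to0$ in probability, uniformly in $A$. Since $\tr M(\cdot,A)$ is Lipschitz on $\Omega_N$ for $\norm\cdot_2$, Lemma \ref{lem:blow} concludes.
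\end{proof}

\subsection{Definitions from Free Probability Theory}

Fix a free ultrafilter $\U$ on $\mathbb N$. Let $(\M,\tau)$ be the tracial ultraproduct of the algebras of bounded random $N\times N$ matrices with the traces $\E\tr$; see \cite{AP}. Its elements are uniformly bounded sequences of random matrices, modulo those with $\lim_{\U}\E\norm{\cdot}_2^2=0$. We write $\norm{\cdot}_1,\norm\cdot_2$ for the norms associated with $\tau$. A sequence that is bounded with probability tending to one also defines an element, by setting it to zero on the exceptional event. In this way a Wigner system $Y$ defines $y=(y_1,\dots,y_m)$.

The random scalars form a central subalgebra $\Z$. The normalized trace and the diagonal part of a matrix define conditional expectations $\tr$ and $\diag$ on $\M$, and $\tr$ takes values in $\Z$. We set $\mathring a=a-\tr a$, and call $a$ centered if $\tr a=0$. Enlarging the probability space enlarges $\M$ and is compatible with $\tau$, $\tr$ and $\diag$.

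\begin{defi}\phantom{X}
\begin{itemize}
\item $\NN\subset\M$ is the $*$-algebra of elements represented by random matrices taking $n_N$ values, with $\lim_\U N^{-2}\log n_N=0$. Rounding the entries shows that it contains all diagonal elements, and in particular $\Z$.
\item For a non-constant self-adjoint polynomial $P$, $\A_P$ is the commutant of $P(y)$ in $\M$.
\item $\G_n$ is the norm-closed $\Z$-linear span of the products $Q_0(y)b_1Q_1(y)\cdots b_jQ_j(y)$, where $j\le n$, the $Q_i$ are monomials, and each $b_i$ belongs to some $\A_{P_i}$. Its elements are said to have \emph{weight} at most $n$.
\item A \emph{reduced word} is a non-empty product of centered letters, taken alternately from $\NN$ and from $\bigcup_n\G_n$. Its weight is the sum of the weights of the latter.
\end{itemize}
\end{defi}

Note that $\G_n\G_{n'}\subset\G_{n+n'}$. Our goal is to prove the following property for all $n$.
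\begin{quote}
$(F_n)$\quad For every Wigner system, on any probability space, every reduced word of weight at most $n$ is centered.
\end{quote}
Lemma \ref{lem:free} and a union bound over the values of the letters from $\NN$ show that $(F_0)$ holds. They also show that $\tr Q(y)$ is the scalar $\tau_N(Q(x))$ for every polynomial $Q$.

\begin{lemma}\label{lem:diag}
Assume $(F_n)$. Let $A_i\in\NN$, and let $g,g',c_i$ be elements of $\bigcup_j\G_j$. In each of the following identities, assume that the total weight is at most $n$. Then
\begin{gather}
\tr(c_1A_1\cdots c_kA_k)=\Phi(c_1,A_1,\dots,c_k,A_k),\qquad \diag(g)=\tr g,\label{eq:Phi}\\
\diag\big(g\mathring A_1\mathring c_1\cdots\mathring c_{k-1}\mathring A_kg'\big)=\1_{k=1}\,\tr(g)\tr(g')\diag(\mathring A_1).\label{eq:diag}
\end{gather}
\end{lemma}

\begin{proof}
Mixed moments of free variables are computed by centering letters and merging neighbours. This does not increase the weight, and $\Z$ is central, so the first identity follows. Now let $a$ be a reduced word of weight at most $n$ with at least one letter from $\bigcup_j\G_j$, and let $D\in\NN$. Center $D$, or, if $a$ begins with a letter from $\NN$, center the product of $D$ with this letter. This gives $\tr(Da)=0$, hence $\diag(a)=0$. The other identities follow by writing $g=\mathring g+\tr g$ and $g'=\mathring g'+\tr g'$.
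\end{proof}

\subsection{Non-commutative polynomials and derivatives}

Let $P$ be non-constant and self-adjoint, and let $h=P(y)$. The derivative $\partial_s$ maps a monomial $M$ to $\sum_{M=M'X_sM''}M'\otimes M''$. We write
\[
\partial_sP=\sum_{l\in I_s}L_l\otimes L_l' .
\]
By Duhamel's formula, the derivative of $e^{\ii vH}$, $H=P(X)$, when $X_s$ moves in the direction $\Delta$ is
\begin{equation}\label{eq:duh}
\ii\sum_{l\in I_s}\int_0^ve^{\ii uH}L_l(X)\,\Delta\,L'_l(X)e^{\ii(v-u)H}\,du .
\end{equation}

By Shlyakhtenko and Skoufranis \cite[Theorem 1.1]{SS}, the law of $h$ has no atoms, and has a density $\rho$ which is continuous outside a finite set. A \emph{cutoff} for $P$ is a function $\chi\in C_c^\infty(\R;[0,1])$ whose support avoids this set. We write $\1_\chi$ for the indicator function of the support, on which $\rho$ is bounded. The set $\{\chi=1\}$ can have $\rho$-measure arbitrarily close to one.

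For a positive $\zeta\in\A_P$ and a polynomial $Q$, let $\phi^\zeta_\mu(Q)$ be the Lebesgue density at $\mu$ of the measure $J\mapsto\tau(Q(y)\1_J(h)\zeta)$. We set $\phi_\mu=\phi^1_\mu$. For almost every $\mu$, $\phi_\mu^\zeta$ is a positive linear functional on polynomials, and
\[
\phi^\zeta_\mu\le\norm\zeta\phi_\mu,\qquad \phi_\mu^\zeta\big((P-\mu)^2\big)=0,\qquad|\phi_\mu(Q)|\le\norm{Q(y)}\rho(\mu).
\]

\begin{lemma}\label{lem:planch}
Let $\chi$ be a cutoff, $g\in\M$ and $f(u)=\tr(g\chi(h)e^{\ii uh})$. For every interval $J$,
\[
\Big\Vert\int_Jf(u)e^{-\ii uh}\1_\chi(h)\,du\Big\Vert_2^2\le C\int_J\norm{f(u)}_2^2du,\qquad \int_\R\norm{f(u)}_2^2du\le C\norm g^2,
\]
where $C$ depends only on $P$ and $\chi$. For unbounded $J$ the first integral is a limit in $L^2$. If $g=Q(y)$ and $J=\R$, it equals $2\pi\gamma(h)$ with $\gamma(\mu)=\chi(\mu)\phi_\mu(Q)$.
\end{lemma}

\begin{proof}
The moments $\tr h^j$ are scalars, so $h$ and $\Z$ generate $L^\infty(\rho)\bar\otimes\Z$. The conditional expectation of $g$ onto this algebra is a function $\gamma_0$ with values in $L^2(\Z)$, bounded by $\norm g$. Then $f(u)=\int e^{\ii u\mu}\gamma_0(\mu)\chi(\mu)\rho(\mu)d\mu$. Since $\1_\chi\rho$ is bounded, all the claims follow from Plancherel's theorem.
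\end{proof}

The next lemma says that the evolution up to time $v$ withstands a noise of variance much smaller than $1/|v|$.

\begin{lemma}\label{lem:stab}
Let $(y,y'')$ be a free semicircular system, $y'=e^{-\sigma}y+\sqrt{1-e^{-2\sigma}}\,y''$ and $h'=P(y')$. Then $\norm{e^{\ii vh'}-e^{\ii vh}}_2\to0$ as $\sigma(1+|v|)\to0$. Moreover $\norm{g(h')-g(h)}_2\to0$ as $\sigma\to0$ for every bounded Borel function $g$.
\end{lemma}

\begin{proof}
Let $\mathsf N=\sum_s\partial_s^*\partial_s$ be the number operator on the full Fock space, which generates the free Ornstein--Uhlenbeck semigroup \cite{BiSp}. For a polynomial $Q$,
\[
\norm{Q(y')-Q(y)}_2^2=2\big\langle Q(y),(1-e^{-\sigma\mathsf N})Q(y)\big\rangle\le2\sigma\sum_s\norm{\partial_sQ(y)}^2_{L^2\otimes L^2}.
\]
Taking $Q=f(P)$ and using the Leibniz rule, we obtain
\[
\norm{f(h')-f(h)}_2^2\le C\sigma\iint\Big|\frac{f(\lambda)-f(\mu)}{\lambda-\mu}\Big|^2\rho(\lambda)\rho(\mu)\,d\lambda\,d\mu
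\]
for polynomials $f$, and then for $f\in C^1$ by approximation. For $f(\lambda)=\chi(\lambda)e^{\ii v\lambda}$ the quotient is at most $\norm{\chi'}_\infty+\chi(\mu)|e^{\ii v\lambda}-e^{\ii v\mu}|/|\lambda-\mu|$. As $\chi^2\rho$ is bounded, the double integral is at most $C_\chi(1+|v|)$. Hence
\[
\norm{e^{\ii vh'}-e^{\ii vh}}_2\le C_\chi\sqrt{\sigma(1+|v|)}+2\norm{1-\chi(h)}_2,
\]
and the last term can be made arbitrarily small. For the second claim, approximate $g$ by polynomials in $L^2(\rho)$.
\end{proof}

Finally, we need to know that perturbing $y$ really moves the spectral subspaces of $h$. For positive functionals $\phi,\psi$ on polynomials, set
\[
D(\phi,\psi)=\sum_s\sum_{l,l'\in I_s}\phi(L_lL_{l'}^*)\,\psi(L_{l'}'^*L'_l).
\]
Each term in the sum over $s$ is the trace of a product of two positive matrices. So $D$ is non-negative and increasing in $\phi$.

\begin{lemma}\label{lem:sard}
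Let $\zeta\in\A_P$ be positive. For almost every $\mu$, if $D(\phi_\mu,\phi^\zeta_\mu)=0$ then $\phi_\mu^\zeta(1)=0$.
\end{lemma}

\begin{proof}
Suppose that $D(\phi_\mu,\phi^\zeta_\mu)=0$ and $\phi_\mu^\zeta(1)>0$. Let $\phi=\phi_\mu^\zeta/\phi_\mu^\zeta(1)$. By monotonicity $D(\phi,\phi)=0$. Let $\mathcal H$ be the space of polynomials of degree at most $\deg P$, with the scalar product $\phi(Q^*Q')$, modulo null vectors. Let $\xi$ be the class of $1$, and $X_s$ the compression to $\mathcal H$ of left multiplication by the $s$-th variable. Then $X_s$ is Hermitian, and $Q(X)\xi$ is the class of $Q$ whenever $\deg Q\le\deg P$. Therefore $P(X)\xi=\mu\xi$ and
\[
\sum_s\Big\Vert\sum_{l\in I_s}L'_l(X)\xi\xi^*L_l(X)\Big\Vert_{\mathrm{HS}}^2=D(\phi,\phi)=0 .
\]
These two identities say that $(X,\xi)$ is a critical point, with critical value $\mu$, of the function $(X,\xi)\mapsto\langle\xi,P(X)\xi\rangle$ on Hermitian tuples and unit vectors. The dimension of $\mathcal H$ is bounded in terms of $m$ and $\deg P$. By Sard's theorem, $\mu$ belongs to a null set depending only on $P$.
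\end{proof}

\section{Reduction of the problem to the resampling of one entry}\label{sec:res}

\subsection{The position of a resampled entry}

We write $I(\cdot\,;\cdot)$ for the mutual information, and use the chain rule and the data processing inequality freely \cite{CT}. Applied to an indicator function, the latter gives the following form of Fano's inequality. If an event concerning a pair $(e,Z)$ would have probability at most $\theta<1$ if $e$ and $Z$ were independent, then its actual probability is at most
\begin{equation}\label{eq:fano}
\frac{I(e;Z)+\log2}{\log(1/\theta)} .
\end{equation}

Let $Y$ be a Wigner system and $\Lambda$ a random variable. To resample at $(p,q)$ is to replace $\omega_{pq}$, and with it $\omega_{qp}=\overline{\omega_{pq}}$, by a fresh sample of its law. Set $Y^{(0)}=Y$, and obtain $Y^{(j)}$ from $Y^{(j-1)}$ by resampling at a uniform ordered pair $e_j$ of distinct indices. Given $\sigma>0$, let $\kappa$ be a Poisson variable with mean $\sigma N(N-1)/2$. All these choices are independent of each other and of everything defined so far. We set
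\[
Y'=Y^{(\kappa)},\qquad e=e_{\kappa+1},\qquad Y^+=Y^{(\kappa+1)} .
\]
Both $Y'$ and $Y^+$ have the law of $Y$, and $e$ is independent of $(Y',\Lambda)$. In passing from $Y$ to $Y'$, each $\omega_{pq}$ with $p<q$ is kept with probability $e^{-\sigma}$, independently of the others. Hence, if $\sigma$ stays bounded away from zero,
\begin{equation}\label{eq:ext}
(Y,Y''),\qquad Y''=(1-e^{-2\sigma})^{-1/2}(Y'-e^{-\sigma}Y),
\end{equation}
is again a Wigner system.

\begin{lemma}\label{lem:hide}
For every $\theta>0$ there is $\sigma\in[\theta,2\theta]$ such that $I\big(e;(Y^+,\Lambda)\big)\le4\,I(Y;\Lambda)/(\theta N^2)$.
\end{lemma}

\begin{proof}
Let $I_j=I(Y^{(j)};\Lambda)$, and assume that $I_0$ is finite. Resampling at any fixed position preserves the law of $Y$, so $e_j$ is independent of $Y^{(j)}$. Thus
\[
I\big(e_j;(Y^{(j)},\Lambda)\big)=I\big(e_j;\Lambda\,|\,Y^{(j)}\big)=I\big((e_j,Y^{(j)});\Lambda\big)-I_j\le I_{j-1}-I_j .
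\]
The last step holds because $(e_j,Y^{(j)})$ is obtained from $Y^{(j-1)}$ with independent randomness. Since $e$ is independent of $\kappa$, conditioning on $\kappa$ gives $I(e;(Y^+,\Lambda))\le\sum_j\P(\kappa=j)(I_j-I_{j+1})$. For each $j$ the integral of $\P(\kappa=j)$ over $\sigma>0$ is $2/(N(N-1))\le4/N^2$. So the integral of the right side is at most $4I_0/N^2$, and the claim follows.
\end{proof}

\subsection{Orthogonality to the commutant}

The following proposition is the inductive step, and the core of the paper.

\begin{prop}\label{prop:key}
Assume $(F_{n-1})$ for some $n\geq1$. Let $Q$ be a monomial, let $A_1,\dots,A_k\in\NN$ be centered, $k\ge1$, and let $c_1,\dots,c_k$ have total weight at most $n-1$. Then
\[
w=Q(y)\,A_1\mathring c_1A_2\cdots\mathring c_{k-1}A_k\,c_k
\]
is orthogonal to $\A_P$ for every non-constant self-adjoint polynomial $P$.
\end{prop}

The proof has six steps. The first two construct a test matrix with small entries. The next two show that one of its entries is insensitive to the resampling of the same entry of $Y$. The last two compute this sensitivity and conclude.

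\begin{proof}
By linearity and continuity, and after absorbing coefficients from $\Z$ into $A_1$, we may assume that each $c_i$ is a product of monomials in $y$ and of elements of commutants. List these elements, with multiplicity, as $b_1,\dots,b_J$, where $J\le n-1$ and $b_j\in\A_{P_j}$. Put $h_j=P_j(y)$. By continuity in $L^2$ we may also assume that $b_j=\chi_j(h_j)b_j$ for a cutoff $\chi_j$.

Set $P_0=P$ and $h=h_0=P(y)$, and let $\chi=\chi_0$ be any cutoff for $P$. Define $b_0\in\A_P$ by letting $b_0^*$ be the conditional expectation of $w$ onto $\A_P$, and put $\zeta=b_0^*b_0$. We must show that $\zeta=0$. Fix an index $s$ and polynomials $R,R'$. We will prove that
\begin{equation}\label{eq:goal}
\sum_{l\in I_s}\tau\big(L'_l(y)\,\gamma_l(h)\,\chi(h)^6\,\zeta\,R'(y)\big)=0,\qquad\text{where }\gamma_l(\mu)=\chi(\mu)\phi_\mu(L_lR).
\end{equation}

We use two large parameters $K$ and $T$, and take the limits in the order $N\to\U$, $T\to\infty$, $K\to\infty$. Constants $C$ depend on none of the three. With $K$ fixed, a random variable is called \emph{negligible} if, for every $\varepsilon>0$, the probability that its modulus exceeds $\varepsilon$ tends to zero as $N\to\U$ and then $T\to\infty$. We use the same letters for the $A_i$, $b_j$ and for bounded representatives, those of the $A_i$ taking $e^{o(N^2)}$ values.

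\medskip
\textbf{Step 1 (Encoding the commutants):} Let $\Xi_0,\dots,\Xi_J$ be matrices with independent standard complex Gaussian entries divided by $\sqrt N$, independent of everything else. Set
\[
\tilde b_j=b_j+\sqrt T\,\Xi_j,\qquad\Lambda=(A_1,\dots,A_k,\tilde b_0,\dots,\tilde b_J).
\]
Given $b_j$, the relative entropy of the law of $\tilde b_j$ with respect to that of $\sqrt T\,\Xi_j$ is $N^2\norm{b_j}_2^2/T$. The entropy of $(A_1,\dots,A_k)$ is $o(N^2)$. Hence $I(Y;\Lambda)\le CN^2/T$ for $\U$-almost all $N$. Lemma \ref{lem:hide} with $\theta=1/(KT)$ provides $\sigma$, depending on $N$, such that
\begin{equation}\label{eq:info}
\frac1{KT}\le\sigma\le\frac2{KT},\qquad I\big(e;(Y^+,\Lambda)\big)\le CK .
\end{equation}

\medskip
\textbf{Step 2 (The test matrix):} For a Hermitian tuple $X$, set $H_j=P_j(X)$, $H=H_0$, and
\[
U_j(v)=\chi_j(H_j)e^{\ii vH_j}\chi_j(H_j),\qquad\hat b_j=\frac1{2T}\int_{-T}^TU_j(v)\,\tilde b_j\,U_j(-v)\,dv .
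\]
Let $\hat c_i$ be obtained from $c_i$ by replacing $y$ with $X$ and each $b_j$ with $\hat b_j$. For $I\subset\{1,\dots,k-1\}$, let $W_I$ be the product $\chi(H)Q(X)A_1\hat c_1\cdots A_k\hat c_k\chi(H)$ with the factors $\hat c_i$, $i\in I$, omitted. For a time scale $S$ to be chosen, set
\[
V_I=\frac1{2S}\int_{-S}^S\sgn(t)\,e^{\ii tH}W_Ie^{-\ii tH}dt,\qquad F_I(X)=R(X)\chi(H)\,V_I\,\hat b_0\,R'(X).
\]
Note that $F_I(X)$ is a deterministic function of $X$ and $\Lambda$.

Take $X=Y'$, and let $\E_\Xi$ be the expectation over the Gaussian matrices. In an eigenbasis of $H_j$, with eigenvalues $\lambda_a$, the Gaussian part of $\hat b_j$ has independent entries with variances $\frac TN\chi_j(\lambda_a)^4\chi_j(\lambda_{a'})^4\sinc^2(T(\lambda_a-\lambda_{a'}))$, where $\sinc u=\sin(u)/u$. Therefore
\[
\norm{\E_\Xi[\hat b_j\hat b_j^*]}\le\norm{b_j}^2+\sup_{\lambda\in\R}\frac TN\sum_{a}\chi_j(\lambda_a)^4\sinc^2\big(T(\lambda-\lambda_a)\big).
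\]
For fixed $T$ the supremum converges in probability, and its limit is at most $\pi\sup(\chi_j^4\rho_j)$, where $\rho_j$ is the density of $h_j$. So there is an event $\mathcal E$, determined by $Y'$ and of probability tending to one, on which $Y'\in\Omega_N$ and $\E_\Xi[\hat b_j\hat b_j^*]\le C$ for all $j$. Each $\Xi_j$ occurs at most once in $W_I$, and $\Xi_0$ does not occur. Integrating them out from right to left, we get on $\mathcal E$ that
\[
\E_\Xi\norm{W_I}_2^2\le C,\qquad\E_\Xi\norm{F_I(Y')}_2^2\le C\,\E_\Xi\norm{V_I}_2^2 .
\]

In an eigenbasis of $H$, the entries of $V_I$ are those of $W_I$ multiplied by $\ii(1-\cos S\xi)/(S\xi)$, where $\xi$ is the difference of the two eigenvalues. The sum of the squared moduli of these multipliers over $S\in2^{\mathbb Z}$ is bounded uniformly in $\xi$. There are at least $c\log T$ powers of two in $[\sqrt T,T]$. We can thus choose one of them, $S$, such that for all $I$,
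\begin{equation}\label{eq:small}
\E\big[\1_{\mathcal E}\norm{V_I}_2^2\big]+\E\big[\1_{\mathcal E}\norm{F_I(Y')}_2^2\big]\le\frac C{\log T}.
\end{equation}
This choice depends on $N$, but it is constant on a set belonging to $\U$.

\medskip
\textbf{Step 3 (The entry at the resampled position):} Write $e=(p,q)$. We claim that
\begin{equation}\label{eq:both}
\sqrt N\,F_I(Y')_{pq}\quad\text{and}\quad\sqrt N\,F_I(Y^+)_{pq}\quad\text{are negligible.}
\end{equation}
The first claim follows from \eqref{eq:small}, since $e$ is uniform and independent of $(Y',\Lambda)$.

For the second, let $\eta=(\log T)^{-1/4}$. With probability tending to one, $Y',Y^+\in\Omega_N$ and $\norm{\Xi_j}\le3$. On this event the first two derivatives of $F_I$ on the segment $[Y',Y^+]$ are bounded in operator norm by a constant depending on $T$ only. Moreover $\norm{Y^+-Y'}$ is of order $N^{-1/2}$ in probability. By \eqref{eq:small}, the probability that $\norm{F_I(Y^+)}_2>\eta$ is therefore at most $C\eta^2$ in the limit $N\to\U$. Now consider the event
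\[
\big\{\norm{F_I(Y^+)}_2\le\eta,\ \ \sqrt N\,|F_I(Y^+)_{pq}|>\sqrt\eta\big\}.
\]
If $e$ were independent of $(Y^+,\Lambda)$, Markov's inequality would bound its probability by $2\eta$. By \eqref{eq:fano} and \eqref{eq:info}, its actual probability is at most $CK/\log(1/(2\eta))$. This tends to zero as $T\to\infty$, which proves \eqref{eq:both}.

\medskip
\textbf{Step 4 (Expanding the difference):} The factors of $F_I$ which depend on $X$ are of two kinds. The \emph{long} factors are the exponentials $e^{\pm\ii tH}$ and $e^{\pm\ii vH_j}$. Each of them stands between two cutoffs for its own polynomial, and its derivative is given by \eqref{eq:duh}. The \emph{short} factors are the polynomials and the cutoffs $\chi_j(H_j)$. Writing $\chi_j$ as a Fourier integral, we see that the derivative of a short factor in the direction $\Delta$ is an integral of terms $M\Delta M'$ against a measure of total mass at most $C$. Here $M$ and $M'$ are products of polynomials and exponentials, of norm at most $C$ on $\Omega_N$.

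By the Leibniz rule, the derivative of $F_I$ at $Y'$, when $X_{s'}$ moves in the direction $\Delta$, has the form $\int M\Delta M'\,d\nu$. The matrix $M$ is the product of everything to the left of the differentiated place, $M'$ is the product of everything to its right, and $\nu$ is a finite measure on the places and the integration variables. Set
\[
\Gamma_{I,s'}=\int M_{pp}\,M'_{qq}\,d\nu .
\]
We have $Y^+_{s'}-Y'_{s'}=N^{-1/2}(\delta_{s'}E_{pq}+\overline{\delta_{s'}}E_{qp})$, where $E_{pq}$ are the matrix units and $\delta$ is the new value of $\omega_{pq}$ minus the old one. The term with $E_{qp}$ contributes $\int M_{pq}M'_{pq}\,d\nu$ to the entry $(p,q)$. The average of its modulus over $(p,q)$ is $O(1/N)$ for fixed $T$. Taylor's formula thus gives
\[
\sqrt N\big(F_I(Y^+)-F_I(Y')\big)_{pq}=\sum_{s'}\delta_{s'}\Gamma_{I,s'}+o(1)
\]
in probability as $N\to\infty$. By \eqref{eq:both} the sum is negligible.

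Condition on everything except the new value of $\omega_{pq}$. This fixes the $\Gamma_{I,s'}$, and the new value is centered, with identity covariance and bounded fourth moment. By the Paley--Zygmund inequality, $|\sum_{s'}\delta_{s'}\Gamma_{I,s'}|^2\ge\frac12\sum_{s'}|\Gamma_{I,s'}|^2$ with conditional probability at least $c>0$. Hence $\Gamma_{I,s}$ is negligible.

We now remove the noise. Expand each $\tilde b_j=b_j+\sqrt T\,\Xi_j$ in $\Gamma_{I,s}$. If a term contains $\Xi_j$, it does so exactly once. Given all the other variables, the diagonal entry containing $\Xi_j$ is then a centered Gaussian with variance $O(1/N)$. Such terms tend to zero in probability as $N\to\infty$. So from now on we replace every $\tilde b_j$ by $b_j$, and write $\bar b_j,\bar c_i,\bar W_I,\bar V_I,\bar\Gamma_{I,s}$ for the resulting quantities at $X=Y'$. All the matrices are now bounded by $C$.

Finally, we center the letters. With $z_I=\prod_{i\in I}(-\tr\bar c_i)$, set
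\[
\Gamma=\sum_Iz_I\bar\Gamma_{I,s},\qquad W=\sum_Iz_I\bar W_I,\qquad V=\sum_Iz_I\bar V_I .
\]
The $z_I$ are bounded, so $\Gamma$ is negligible. In the ultraproduct, with $h'=P(y')$,
\[
W=\chi(h')Q(y')A_1\mathring{\bar c}_1\cdots\mathring{\bar c}_{k-1}A_k\bar c_k\chi(h').
\]
Since $\bar V_I=\E_\Xi V_I$, Equation \eqref{eq:small} gives $\norm V_2\le C(\log T)^{-1/2}$.

\medskip
\textbf{Step 5 (Computing $\Gamma$):} We apply $(F_{n-1})$, through Lemma \ref{lem:diag}, to the Wigner system \eqref{eq:ext}. For this system, polynomials and continuous functions of the $h'_j=P_j(y')$ have weight zero. Each $b_j$ still has weight at most one, because it commutes with $P_j(y)$. Thus the $\bar c_i$ have total weight at most $n-1$.

We use two elementary rules. First, $p$ and $q$ are uniform, so $\E|M_{pp}M'_{qq}|$ is bounded in the limit by $\norm M_1\norm{M'}$ and by $\norm M\norm{M'}_1$. Second, $M_{pp}$ may be replaced by $\tilde M_{pp}$ whenever $\diag M=\diag\tilde M$ in $\M$, and likewise for $M'$. For fixed $T$ the integrands are bounded and equicontinuous in the integration variables, so these rules may be used under the integral. We sort the terms of $\Gamma$ according to the differentiated place, from left to right, and bound them in $L^1$ after the limit $N\to\U$.

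\smallskip
(a) \emph{In $R(X)\chi(H)$.} These factors are short, and after integration in $t$ the matrix $M'$ contains $V$. The contribution is at most $C\norm V_2$.

\smallskip
(b) \emph{In the exponential $e^{\ii tH}$ to the left of $W$.} This is the main term, and is computed below.

\smallskip
(c) \emph{After this exponential and before $A_1$.} These factors are short, and $M=R(y')\chi(h')e^{\ii th'}g$, where $g$ has weight zero and does not depend on $t$. By \eqref{eq:Phi}, $M_{pp}$ may be replaced by $\tr M$. By Lemma \ref{lem:planch} this function of $t$ has norm at most $C$ in $L^2(dt)$. After averaging over $|t|\le S$, the contribution is at most $CS^{-1/2}$.

\smallskip
(d) \emph{After $A_1$ and before $b_0$.} Then, for some $i\le k$,
\[
M=g_t\,A_1\mathring{\bar c}_1\cdots\mathring{\bar c}_{i-1}A_i\,g',\qquad g_t=R(y')\chi(h')e^{\ii th'}\chi(h')Q(y'),
\]
where $g'$ collects the factors between $A_i$ and the differentiated place. This word does not contain $b_0$, so its weight is at most $n-1$. By \eqref{eq:diag} its diagonal vanishes if $i\geq2$. If $i=1$, then $M_{pp}$ may be replaced by $\tr(g_t)\,(A_1)_{pp}\,\tr(g')$. We claim that, for fixed $t$, the integral of $\tr(g')M'$ over the remaining variables is bounded by $C$ in $L^2$. This is clear for a short factor. For a long factor, \eqref{eq:duh} and the two adjacent cutoffs give
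\[
g'=g\,\chi_j(h'_j)e^{\ii uh'_j}L(y'),\qquad M'=L'(y')e^{-\ii uh'_j}\chi_j(h'_j)M'',
\]
where $L,L'$ are polynomials, and $g,M''$ are bounded and independent of $u$. Lemma \ref{lem:planch} bounds the integral over $u$, whatever its length, and the claim follows. The same lemma bounds the average of $|\tr g_t|$ over $|t|\le S$ by $CS^{-1/2}$. The contribution is thus at most $CS^{-1/2}$.

\smallskip
(e) \emph{After $b_0$.} Now $M$ contains $V$, and $M'$ has weight zero. The short factors contribute at most $C\norm V_2$. For the exponential in $U_0(-v)$, replace $M'_{qq}$ by $\tr M'$, and perform the integral of \eqref{eq:duh} inside $M$. By Lemma \ref{lem:planch} it produces a factor bounded by $C$ in $L^2$. The Cauchy--Schwarz inequality again bounds the contribution by $C\norm V_2$.

\smallskip
We come back to (b). Here $M=R(y')\chi(h')e^{\ii uh'}L_l(y')$ has weight zero, so $M_{pp}$ may be replaced by $f_l(u)=\tr M$. Write $W(t)=e^{\ii th'}We^{-\ii th'}$, and let $J_t$ be the interval between $0$ and $t$. The sign of $t$ cancels the orientation of the integral in \eqref{eq:duh}. So the contribution is the entry $(q,q)$ of
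\[
\frac{\ii}{2S}\int_{-S}^S\sum_{l\in I_s}L'_l(y')\,K_l(t)\,W(t)\,\bar b_0R'(y')\,dt,\qquad K_l(t)=\int_{J_t}f_l(u)e^{-\ii uh'}\1_\chi(h')\,du .
\]
By Lemma \ref{lem:planch}, $K_l(t)$ converges in $L^2$ to a limit $K_l^\pm$ as $t\to\pm\infty$, and $K_l^++K_l^-=2\pi\gamma_l(h')$. The speed of convergence does not depend on $K$ or $T$, since $y'$ is a semicircular system. As $S\geq\sqrt T$, replacing $K_l(t)$ by $K_l^{\sgn t}$ causes an error which tends to zero as $T\to\infty$. With $\Pi=\frac1{2S}\int_{-S}^SW(t)dt$, we have
\[
\frac1{2S}\int_{-S}^SK_l^{\sgn t}\,W(t)\,dt=\frac12(K_l^++K_l^-)\,\Pi+\frac12(K_l^+-K_l^-)\,V .
\]
The last term is at most $C\norm V_2$ in $L^1$. Collecting (a)--(e), we conclude that $\Gamma-\ii\pi G_{qq}$ is negligible, where
\[
G=\sum_{l\in I_s}L'_l(y')\,\gamma_l(h')\,\Pi\,\bar b_0\,R'(y').
\]
Since $\Gamma$ is negligible, so is $G_{qq}$. The functions $\gamma_l$ are bounded, so $\norm G\le C$. It follows that, for every fixed $K$,
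\begin{equation}\label{eq:G}
\lim_{T\to\infty}\tau(G)=0 .
\end{equation}

\medskip
\textbf{Step 6 (Undoing the resampling):} By \eqref{eq:info} we have $\sigma(1+T)\le4/K$. Lemma \ref{lem:stab} gives $\norm{e^{\ii vh'_j}-e^{\ii vh_j}}_2\le\epsilon_K$ for all $j$ and $|v|\le T$, where $\epsilon_K\to0$ as $K\to\infty$. The monomials, the cutoffs and $\gamma_l(h')$ converge in $L^2$ to their values at $y$ as $T\to\infty$. Recall that $b_j$ commutes with $h_j$. Hence, up to errors in $L^2$ whose upper limit as $T\to\infty$ is at most $C\epsilon_K$, we may replace
\begin{itemize}
\item $\bar b_j$ by $\chi_j(h_j)^4b_j$, which is $b_j$ for $j\geq1$,
\item $W$ by $\chi(h)w\chi(h)$,
\item $\Pi$ by $\frac1{2S}\int_{-S}^Se^{\ii th}\chi(h)w\chi(h)e^{-\ii th}dt$, because $S\le T$.
\end{itemize}
By the mean ergodic theorem, the last expression converges in $L^2$ to $\chi(h)^2b_0^*$ as $S\to\infty$. By \eqref{eq:G}, the left side of \eqref{eq:goal} is therefore at most $C\epsilon_K$ in modulus. Letting $K\to\infty$ proves \eqref{eq:goal}.

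Now take $R=L_{l'}^*$ and $R'=L_{l'}'^*$ in \eqref{eq:goal}, and sum over $l'\in I_s$ and over $s$. This gives
\[
\int\chi(\mu)^7\,D(\phi_\mu,\phi_\mu^\zeta)\,d\mu=0 .
\]
The integrand is non-negative. By Lemma \ref{lem:sard}, $\phi^\zeta_\mu(1)=0$ for almost every $\mu$ with $\chi(\mu)>0$, that is, $\tau(\chi(h)\zeta)=0$. The cutoff $\chi$ was arbitrary, so $\zeta=0$.
\end{proof}

\begin{cor}\label{cor:Fn}
Property $(F_n)$ holds for every $n$.
\end{cor}

\begin{proof}
We know $(F_0)$. Assume $(F_{n-1})$, and consider a reduced word of weight at most $n$.

Suppose first that its length is even. If all its letters have weight zero, we apply $(F_0)$. Otherwise, after a cyclic rotation, it reads $c\,A_1\mathring c_1\cdots\mathring c_{k-1}A_k$, where $c\in\G_j$ with $j\geq1$, and the $c_i$ have total weight at most $n-j$. The element $c$ is a norm limit of sums of products $c_k\,b\,Q(y)$, with $c_k\in\G_{j-1}$, $b\in\A_P$ for some $P$, and $Q$ a monomial. For such a product and $z\in\Z$,
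\[
\tau\big(z\,c_k\,b\,Q(y)A_1\mathring c_1\cdots A_k\big)=\tau(zb\,w),
\]
with $w$ as in Proposition \ref{prop:key}. This vanishes because $zb\in\A_P$. As $z$ is arbitrary, the word is centered.

If the length is odd and at least three, we merge the first and last letters under the trace and center their product. This gives a reduced word of even length and a shorter one of odd length, both of weight at most $n$. We conclude by induction on the length.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both terms in \eqref{eq:main} are Lipschitz in the $A_i$ for $\norm\cdot_2$, with a constant depending only on $k$. Replacing $\K_N$ by a fine net, we may assume that it is finite, with $\log|\K_N|=o(N^2)$. Let $\mathcal S_N(\delta)$ be the closed set of tuples $Y$ for which \eqref{eq:main} holds.

We first show that there is $\delta>0$ with $\P(Y\in\mathcal S_N(\delta))\geq1/2$ for all large $N$. If not, there are $N_1<N_2<\cdots$ such that $\P(Y\notin\mathcal S_{N_\ell}(1/\ell))>1/2$. On this event, choose $A_i\in\K_N$ and $B_i\in\B_N(1/\ell)$ violating \eqref{eq:main}. The choice can be made measurably, by taking the factors of the $B_i$ in a countable dense set of contractions. Set all these matrices to zero outside the event, and let $\U$ contain $\{N_\ell:\ell\geq1\}$. In the ultraproduct, $A_i\in\NN$ and the $j$-th factor of $B_i$ belongs to $\A_{P_j}$. Thus $B_i\in\G_r$. By Corollary \ref{cor:Fn} and \eqref{eq:Phi}, $\tr(B_1A_1\cdots B_kA_k)=\Phi(B_1,A_1,\dots,B_k,A_k)$ in $\Z$. But the two sides differ by more than $\varepsilon$ with probability at least $1/2$, a contradiction.

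To improve the probability, note that the quantity inside the supremum in \eqref{eq:main} does not involve $Y$, and that each $P_j$ is Lipschitz on $\Omega_N$ for $\norm\cdot_2$. Hence there is $\delta'>0$ such that every point of $\Omega_N$ within distance $\delta'$ of $\mathcal S_N(\delta)\cap\Omega_N$ belongs to $\mathcal S_N(\delta/2)$. Lemma \ref{lem:blow} gives
\[
\P\big(Y\notin\mathcal S_N(\delta/2)\big)\le\P(Y\notin\Omega_N)+3e^{-cN^2},
\]
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sub}]
The coordinate projections $E_I$ form a thin set, since there are $2^N$ of them. The projection $UE_JU^*$ commutes with $P(Y)$, and $\Tr((U_{I,J}U_{I,J}^*)^k)=\Tr((UE_JU^*E_I)^k)$. It remains to apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ind}]
By Lemma \ref{lem:free}, the empirical spectral measure of $H_j$ converges with high probability, and the limit has no atoms. So there is $\eta_N\to0$ such that, with probability at least $1-N^{-2}$ for $N$ large, each $H_j$ has at most $\eta_NN^2$ pairs of eigenvalues at distance at most $\sqrt{\delta_N}$. In that case, every contraction $B$ with $\norm{[H_j,B]}_2\le\delta_N$ is within $\sqrt{\delta_N}$, for $\norm\cdot_2$, of a subspace of dimension at most $\eta_NN^2$. This subspace is spanned by the corresponding matrix units in an eigenbasis of $H_j$. These contractions thus form a thin set, and so do words of bounded length in them.

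Fix $j$ and condition on the other subfamilies. Apply Theorem \ref{thm:main} to $H_j$, choosing for each $N$ a nearly worst value of the other subfamilies among those with the above property. Words of bounded length in $B_j,B_j^*$ almost commute with $H_j$. By the Borel--Cantelli lemma, $B_j$ is almost surely asymptotically free from the algebra generated by the other $B_i$. Since this holds for every $j$, the family is asymptotically free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
(i) Set $B_i=U(\mathbf t_{i-1})^*U(\mathbf t_i)$, with $\mathbf t_0=\mathbf t_k$. Then $\tr(A_1(\mathbf t_1)\cdots A_k(\mathbf t_k))=\tr(B_1A_1\cdots B_kA_k)$. Theorem \ref{thm:main} applies with the list $P_r,\dots,P_1,P_1,\dots,P_r$, for all times at once. Since the $A_i$ are traceless, $\Phi$ vanishes if $B_2,\dots,B_k$ are replaced by their centered versions. This replacement changes $\Phi$ by at most $k2^k\max_{i\geq2}|\tr B_i|$. For $k=2$ we have $\Phi=\tr(B_1)\tr(B_2)\tr(A_1A_2)$ and $B_1=B_2^*$.

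\smallskip
(ii) Let $\mu_N$ be the empirical spectral measure of $P(Y)$, and let $t_0$ be the center of $J$. The Fourier transform of $\sinc^2$ is bounded and supported in $[-2,2]$. Hence
\[
\frac1{|J|}\int_J|\varphi_N(t)|^2dt\le\frac2{|J|}\int_\R|\varphi_N(t)|^2\sinc^2\Big(\frac{t-t_0}{|J|}\Big)dt\le C\,\mu_N^{\otimes2}\Big(|\lambda-\lambda'|\le\frac2L\Big).
\]
The right side does not depend on $J$. By Lemma \ref{lem:free} and the absence of atoms, it is at most $\varepsilon$ with high probability if $L$ is large.

\smallskip
(iii) Let $\lambda_a$ be the eigenvalues of $P(Y)$. Under our assumptions, \cite[Theorem 1.4]{GHW} states that for all but finitely many $E$ with $0<\rho(E)<\infty$, the point process $\sum_a\delta_{N(\lambda_a-E)}$ converges in law to the $\mathrm{Sine}_\beta$ process $\xi_E$ of intensity $\rho(E)$, with $\beta=1$ or $2$. The truncated two-point functions of these processes are integrable \cite{Mehta}. Thus $\mathrm{Var}\,\xi_E(f)\le C\rho(E)\int|f|^2$.

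Passing to a subsequence, assume that $t_N/N\to\theta$. Let $\psi\geq0$ be continuous and compactly supported with integral one, and let $\psi_L=L^{-1}\psi(\cdot/L)$. Set
\[
G_N(E)=\sum_a\psi_L\big(N(\lambda_a-E)\big)e^{\ii t_N(\lambda_a-E)},\qquad G_N^0(E)=\sum_a\psi_L\big(N(\lambda_a-E)\big).
\]
Then $\varphi_N(t_N)=\int e^{\ii t_NE}G_N(E)\,dE$ and $\int G_N^0(E)\,dE=1$. For almost every $E$ with $\rho(E)>0$, the pair $(G_N(E),G_N^0(E))$ converges in law. The limit of $G_N^0(E)$ has mean $\rho(E)$. The limit of $G_N(E)$ has variance at most $C\rho(E)/L$ and mean $c\rho(E)$, where $c=\int\psi_L(u)e^{\ii\theta u}du$ satisfies $|c|\le1$. Apply Fatou's lemma to the non-negative variables $G_N^0+\rho-|G_N-c\rho|$, and use $\int(G_N^0+\rho)\,dE=2$. We get
\[
\limsup_{N\to\infty}\int\E|G_N(E)-c\rho(E)|\,dE\le C\int\sqrt{\rho(E)/L}\,dE\le C'L^{-1/2}.
\]
By the Riemann--Lebesgue lemma, $\int e^{\ii t_NE}\rho(E)\,dE\to0$. Hence $\limsup_N\E|\varphi_N(t_N)|\le C'L^{-1/2}$, and we let $L\to\infty$.
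\end{proof}

\end{document}
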